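\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rk}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Expanders of the harmonic map flow by direct minimisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short variational proof of the theorem of Deruelle and Lamm that a Lipschitz $0$-homogeneous map is the initial value of a weak expander of the harmonic map flow which is smooth outside a compact set. The expander is a limit of minimisers of a weighted energy on large balls, and a single radial variation shows that it attains the initial value. The target may have any codimension and the initial map may lie in any homotopy class.
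\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\geq 3$ and let $N\subset\R^m$ be a closed smooth submanifold with second fundamental form $A$. The harmonic map flow starting from $u_0:\R^n\to N$ is the system
\begin{equation}\label{flow}
\left\{\begin{aligned}
&\partial_tu=\Delta u+A(u)(\nabla u,\nabla u)\quad\text{on }\R^n\times(0,\infty),\\
&u|_{t=0}=u_0.
\end{aligned}\right.
\end{equation}
A weak solution is a map in $H^1_{loc}(\R^n\times[0,\infty),N)$ with trace $u_0$ which satisfies the equation in the sense of distributions. When $u_0$ is $0$-homogeneous, one looks for solutions of the form $u(x,t)=U(x/\sqrt t)$, called expanders. They model the way the flow leaves a conical singularity. The equation for the profile $U$ is
\begin{equation}\label{static}
\Delta U+\nabla f\cdot\nabla U+A(U)(\nabla U,\nabla U)=0,\qquad f(x):=\frac{|x|^2}{4},
\end{equation}
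and $u_0$ prescribes the behaviour of $U$ at infinity.

Deruelle and Lamm \cite[Theorem 1.1]{DL} constructed expanders when $N$ is a hypersurface and $u_0|_{\Sp^{n-1}}$ is Lipschitz and null-homotopic. We give a simpler proof of their theorem, which uses neither the codimension nor the homotopy assumption. Write
\[
\|\nabla v\|_{L^2_{loc}}:=\sup_{x_0\in\R^n}\|\nabla v\|_{L^2(B(x_0,1))},\qquad
\|\partial_tu\|_{L^2((0,t),L^2_{loc})}:=\sup_{x_0\in\R^n}\|\partial_tu\|_{L^2(B(x_0,1)\times(0,t))}.
\]
Up to normalisation, these are the quantities estimated in \cite[Theorem 4.2]{DL}.

\begin{theo}\label{main}
Let $n\geq3$ and let $u_0:\R^n\to N$ be $0$-homogeneous and Lipschitz on $\Sp^{n-1}$. Put $L:=\|\nabla u_0\|_{L^\infty(\Sp^{n-1})}$. Then \eqref{flow} has a weak solution $u(x,t)=U(x/\sqrt t)$ with the following properties.
\begin{enumerate}
\item[(i)] $u(t)\to u_0$ strongly in $H^1_{loc}(\R^n)$ as $t\to0$. If $u_0$ is not weakly harmonic, $u$ is not constant in time.
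\item[(ii)] $U$ is smooth off a compact set of Hausdorff dimension at most $n-3$. In particular, this set has zero $(n-2)$-dimensional Hausdorff measure.
\item[(iii)] For every unit ball $B=B(x_0,1)$ and every $t>0$,
\begin{equation}\label{energy}
\int_B|\nabla u(t)|^2dx+\int_0^t\!\!\int_B|\partial_su|^2dxds\leq\int_{\R^n}|\nabla u_0|^2e^{-\frac{\dist(x,B)^2}{4t}}dx.
\end{equation}
Moreover, there is a constant $C(n,t)$ with $\lim_{t\to0}C(n,t)=1$ such that
\begin{equation}\label{uloc}
\|\nabla u(t)\|_{L^2_{loc}}\leq C(n,t)\|\nabla u_0\|_{L^2_{loc}},\qquad
\|\partial_tu\|_{L^2((0,t),L^2_{loc})}\leq C(n,t)\|\nabla u_0\|_{L^2_{loc}}.
\end{equation}
\item[(iv)] There are $R$ and $C$, depending only on $n$, $N$ and $L$, such that $U$ is smooth on $\{|x|\geq R\}$ and
\[
|\nabla U|(x)+|U(x)-u_0(x/|x|)|\leq\frac{C}{|x|},\qquad|x|\geq R.
\]
\end{enumerate}
\end{theo}

The statement printed in \cite{DL} differs from this one in two details. It bounds $\|\nabla u(t)\|_{L^2(B)}$ by a multiple of $\|\nabla u_0\|_{L^2(B)}$ for the same ball $B$. It also lets $R$ and $C$ depend on $u_0$ through $\|\nabla u_0\|_{L^2_{loc}}$ only, although the proof of \cite[Theorem 4.6]{DL} uses $L$. Section~\ref{sec-constants} shows that, read literally, these assertions fail however the expander is chosen, so both corrections are forced. Note that the right-hand side of \eqref{energy} tends to $\int_B|\nabla u_0|^2$ as $t\to0$. Hence the bound with the same ball does hold on each $B$ where $u_0$ is not constant, with a factor that depends on $B$ and $u_0$ and tends to $1$.

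Let us describe the proof. Equation \eqref{static} is the Euler--Lagrange equation of
\[
\mathcal E(V,\Omega):=\int_\Omega|\nabla V|^2e^fdx.
\]
We minimise $\mathcal E$ on $B_k:=B(0,k)$ with boundary value $u_0$ and let $k\to\infty$. Comparison with $u_0$ gives only an energy bound that grows like $e^{k^2/4}$. The problem is therefore to bound the minimisers locally, and to show that the boundary value is not lost in the limit. Both points follow from one observation: as $u_0$ is constant along rays, pushing a minimiser towards the origin preserves the boundary condition. The resulting variational inequality gives the following result.

\begin{theo}\label{exist}
Let $n\geq 3$ and let $u_0\in H^1_{loc}(\R^n,N)$ be $0$-homogeneous. There is a map $U\in H^1_{loc}(\R^n,N)$ which minimises $\mathcal E$ under compactly supported changes, and such that $u(x,t):=U(x/\sqrt t)$ satisfies, for all $\rho,t>0$,
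\begin{equation}\label{basic}
\int_{B_\rho}|\nabla u(t)|^2\leq\int_{B_\rho}|\nabla u_0|^2,\qquad
\int_{B_\rho}|u(t)-u_0|^2\leq\frac t2\int_{B_\rho}|\nabla u_0|^2.
\end{equation}
In particular, $u(t)\to u_0$ strongly in $H^1_{loc}(\R^n)$ as $t\to0$.
\end{theo}

The estimates in Theorem \ref{main} then follow from the stationarity of $U$ and from elliptic $\varepsilon$-regularity at the scale $1/|x|$, on which $e^f$ is comparable to a constant.

By comparison, \cite{DL} solves a penalised equation by Leray--Schauder theory in weighted spaces, proves a parabolic $\varepsilon$-regularity theorem for it, passes to the limit first in the penalisation and then in a smoothing of $u_0$, and obtains the convergence rate from second derivative estimates. None of these steps is needed here. In place of the parabolic compactness and partial regularity theory of \cite{CS,Che} quoted there, we quote the classical interior theory of energy minimisers.

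Several of the ideas come from earlier work. Minimising a weighted functional on an exhaustion by balls is Ilmanen's construction of expanders of the mean curvature flow \cite[Lecture 2.C]{Ilm}; see also Ding \cite{Din}. There the asymptotic cone is retained by barriers, which our radial variation replaces. For the harmonic map flow, equivariant expanders are studied in \cite{GR,BB,GGM} and small data in \cite{GWY}. Deruelle \cite{Der} studies the functional $\mathcal E$, proves a Pohozaev identity for expanders and treats non-positively curved targets. Radial variations are also the classical source of non-existence results for harmonic maps, as in \cite{KW}.

The closest work we know is that of X.~Li \cite{Li}. He obtains $\mathcal E$-minimising expanders into a closed hemisphere as limits of flows into regular balls, which are self-similar by a uniqueness theorem. He uses the compactness of minimisers and notes that stationarity for $\mathcal E$ is the parabolic stationarity of Feldman \cite{Fel}. For smooth flows he also derives gradient decay from Struwe's monotonicity formula \cite{Str} and the Bochner formula, a scheme already present in \cite{DL}. We use all three ideas. The new ingredient is Proposition~\ref{key}, which requires no convexity of the target.

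Section \ref{sec-prelim} lists the results we quote and computes the inner variation of $\mathcal E$. Theorem \ref{exist} is proved in Section \ref{sec-apriori}. Section \ref{sec-mono} derives two consequences of stationarity, and Section \ref{sec-proof} proves Theorem \ref{main}. Section \ref{sec-constants} contains the counterexamples mentioned above and is not used in the proof.

\section{Preliminaries}\label{sec-prelim}

We write $r=|x|$ and $\nabla_XV=X^i\partial_iV$, summing over repeated indices. The letter $c$ denotes constants depending only on $n$ and $N$, while $C$ may also depend on $L$.

\subsection{Classical results}

Let $w$ be a smooth positive function on an open set $\Omega\subset\R^n$. Call $v\in H^1_{loc}(\Omega,N)$ \emph{$w$-minimising} if $\int_K|\nabla v|^2w\leq\int_K|\nabla\tilde v|^2w$ whenever $\tilde v\in H^1_{loc}(\Omega,N)$ agrees with $v$ outside a compact set $K\subset\Omega$. These are exactly the energy minimising maps for the metric $w^{2/(n-2)}dx^2$. The following facts are due to Schoen and Uhlenbeck \cite{SU} for (a) and (b), with the gradient bound as in \cite{Sch}, and to Luckhaus \cite{Luc88,Luc93} for (c). See also \cite[Chapters 2 and 3]{Sim}.

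\begin{theo}\label{classical}
\leavevmode
\begin{enumerate}
\item[(a)] A $w$-minimising map solves $\dive(w\nabla v)+wA(v)(\nabla v,\nabla v)=0$ weakly. It is smooth off a relatively closed set of Hausdorff dimension at most $n-3$.
\item[(b)] Let $\mathcal W$ be a compact subset of $C^\infty(\overline{B_1})$ consisting of positive functions. There are $\varepsilon_0,c_0>0$, depending on $n$, $N$ and $\mathcal W$, with the following property. If $w\in\mathcal W$ and $v$ is $w$-minimising on $B_1$ with $\int_{B_1}|\nabla v|^2\leq\varepsilon_0$, then $v$ is smooth near $0$ and $|\nabla v|^2(0)\leq c_0\int_{B_1}|\nabla v|^2$.
\item[(c)] A sequence of $w$-minimising maps which is bounded in $H^1_{loc}(\Omega)$ has a subsequence converging strongly in $H^1_{loc}(\Omega)$ to a $w$-minimising map.
\end{enumerate}
\end{theo}

We also use two standard parabolic inequalities. A smooth solution of the harmonic map flow satisfies the Bochner inequality \cite{ES}
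\begin{equation}\label{bochner}
(\partial_t-\Delta)|\nabla u|^2\leq c|\nabla u|^4.
\end{equation}
A smooth function $h\geq0$ with $(\partial_t-\Delta)h\leq0$ on $Q=B(x_0,1)\times(1/2,1]$ satisfies the mean value inequality \cite{Mos}
\begin{equation}\label{meanvalue}
h(x_0,1)\leq c\int_Qh\,dxdt.
\end{equation}

\subsection{Inner variations}

\begin{lemma}\label{inner}
Let $V\in H^1_{loc}(\R^n,N)$, let $X$ be a Lipschitz vector field with compact support in a ball $\Omega$, and let $\Phi_s(x):=x+se^{-f(x)}X(x)$. The derivative of $\mathcal E(V\circ\Phi_s^{-1},\Omega)$ at $s=0$ is
\[
\delta(V,X):=\int_{\R^n}\Big(|\nabla V|^2\dive X-2\partial_iX^j\langle\partial_iV,\partial_jV\rangle+\langle\nabla_xV,\nabla_XV\rangle\Big)dx,
\]
where $\nabla_xV=r\partial_rV$.
\end{lemma}

\begin{proof}
Put $Y=e^{-f}X$. For small $|s|$ the map $\Phi_s$ is a bi-Lipschitz homeomorphism of $\Omega$, and
\[
\mathcal E(V\circ\Phi_s^{-1},\Omega)=\int_\Omega|\nabla V\,(I+s\nabla Y)^{-1}|^2\,e^{f\circ\Phi_s}\det(I+s\nabla Y)\,dx.
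\]
The derivative at $s=0$ is the integral of $|\nabla V|^2\dive(e^fY)-2e^f\partial_iY^j\langle\partial_iV,\partial_jV\rangle$. It remains to substitute $e^f\partial_iY^j=\partial_iX^j-\frac12x^iX^j$.
\end{proof}

\section{A priori estimates for weighted minimisers}\label{sec-apriori}

\subsection{The Dirichlet problem on a ball}

Let $u_0\in H^1_{loc}(\R^n,N)$ be $0$-homogeneous and put $E_0:=\int_{\Sp^{n-1}}|\nabla u_0|^2$, so that
\[
\int_{B_\rho}|\nabla u_0|^2=E_0\int_0^\rho r^{n-3}dr=\frac{E_0\rho^{n-2}}{n-2}.
\]
Let $\mathcal A_k$ be the set of maps in $H^1_{loc}(\R^n,N)$ which equal $u_0$ outside $B_k$. It contains $u_0$. By Rellich's theorem and weak lower semicontinuity, $\mathcal E(\cdot,B_k)$ has a minimiser $U_k$ in $\mathcal A_k$.

\begin{prop}\label{key}
For $0<\rho<k$,
\begin{equation}\label{key-ineq}
(n-2)\rho^{2-n}\int_{B_\rho}|\nabla U_k|^2dx+\int_{B_k\setminus B_\rho}r^{4-n}|\partial_rU_k|^2dx\leq E_0.
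\end{equation}
\end{prop}

\begin{proof}
Let $X=\psi(r)x$, where $\psi\geq0$ is Lipschitz and vanishes for large $r$, and let $\Omega$ be a ball containing $B_k$ and the support of $X$. For small $s<0$, the map $\Phi_s^{-1}$ of Lemma \ref{inner} preserves each ray from the origin and does not decrease $|x|$. Since $u_0$ is constant on rays, $U_k\circ\Phi_s^{-1}\in\mathcal A_k$. Thus $\mathcal E(U_k\circ\Phi_s^{-1},\Omega)\geq\mathcal E(U_k,\Omega)$ for small $s<0$, and so
\[
0\geq\delta(U_k,X)=\int_{\R^n}\Big(r^{3-n}(r^{n-2}\psi)'\,|\nabla U_k|^2+(r^2\psi-2r\psi')\,|\partial_rU_k|^2\Big)dx.
\]
Choose $\psi(r)=\chi(r)\max(r,\rho)^{2-n}$, where $\chi\geq0$ is smooth, equals $1$ on $[0,k]$ and vanishes for large $r$. On $B_\rho$ the integrand is at least $(n-2)\rho^{2-n}|\nabla U_k|^2$. On $B_k\setminus B_\rho$ its first term vanishes and its second term is at least $r^{4-n}|\partial_rU_k|^2$. Outside $B_k$ we have $U_k=u_0$ and $\partial_ru_0=0$, so this region contributes $E_0\int_k^\infty\chi'dr=-E_0$.
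\end{proof}

\subsection{Proof of Theorem \ref{exist}}

\begin{proof}[Proof of Theorem \ref{exist}]
For almost every $\omega\in\Sp^{n-1}$, the map $r\mapsto U_k(r\omega)$ is locally absolutely continuous and equals $u_0(\omega)$ for $r\geq k$. By the Cauchy--Schwarz inequality and \eqref{key-ineq}, for almost every $\rho<k$,
\[
\int_{\Sp^{n-1}}|U_k(\rho\omega)-u_0(\omega)|^2d\omega\leq\int_\rho^k\frac{dr}{r^3}\cdot\int_\rho^k\!\!\int_{\Sp^{n-1}}r^3|\partial_rU_k|^2d\omega dr\leq\frac{E_0}{2\rho^2}.
\]
Multiply by $\rho^{n-1}$ and integrate. Together with the first term of \eqref{key-ineq}, this gives
\[
\int_{B_\rho}|\nabla U_k|^2\leq\int_{B_\rho}|\nabla u_0|^2,\qquad\int_{B_\rho}|U_k-u_0|^2\leq\frac12\int_{B_\rho}|\nabla u_0|^2,\qquad\rho<k.
\]
By Theorem \ref{classical}(c) and a diagonal argument, a subsequence of $(U_k)$ converges in $H^1_{loc}(\R^n)$ to an $e^f$-minimising map $U$. The two bounds pass to the limit and give \eqref{basic} for $t=1$. The general case follows by scaling.

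By \eqref{basic}, $u(t)\to u_0$ in $L^2(B_\rho)$ and weakly in $H^1(B_\rho)$ as $t\to0$. The convergence in $H^1(B_\rho)$ is strong because $\|\nabla u(t)\|_{L^2(B_\rho)}\leq\|\nabla u_0\|_{L^2(B_\rho)}$.
\end{proof}

\section{An energy inequality and a monotonicity formula}\label{sec-mono}

Let $U$ and $u$ be given by Theorem \ref{exist}. We check that two estimates which are classical for smooth flows hold for $u$, despite its possible singularities.

\subsection{Two identities}

Minimality and Lemma \ref{inner} give $\delta(U,X)=0$. Since $\partial_tu=-\frac r{2t}\partial_ru$, rescaling turns this into
\begin{equation}\label{stress}
\int_{\R^n}\Big(|\nabla u|^2\dive X-2\partial_iX^j\langle\partial_iu,\partial_ju\rangle-2\langle\partial_tu,\nabla_Xu\rangle\Big)dx=0\qquad\text{for every }t>0.
\end{equation}
By \eqref{basic}, the energy of $u(t)$ on $B_\rho$ is $O(\rho^{n-2})$, uniformly in $t$. A cut-off argument therefore extends \eqref{stress} to all $C^1$ fields such that $X$ and $\nabla X$ have Gaussian decay.

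\begin{lemma}\label{evolution}
Let $\theta\in C^1(\R^n\times[0,T))$. Assume that $\theta$ and its first derivatives have Gaussian decay in $x$, locally uniformly in $t\in[0,T)$. Then $I(t):=\int_{\R^n}|\nabla u|^2\theta\,dx$ is continuous on $[0,T)$, where $u(0)=u_0$. It is $C^1$ on $(0,T)$, and
\begin{equation}\label{Iprime}
I'(t)=\int_{\R^n}\Big(|\nabla u|^2\partial_t\theta-2\theta|\partial_tu|^2-2\langle\partial_tu,\nabla_{\nabla\theta}u\rangle\Big)dx.
\end{equation}
\end{lemma}

\begin{proof}
Continuity at $0$ follows from the strong convergence in Theorem \ref{exist} and the uniform growth bound. For $t>0$ we have $I(t)=t^{\frac n2-1}\int|\nabla U|^2(y)\,\theta(\sqrt t\,y,t)\,dy$. This can be differentiated under the integral sign, and
\[
I'(t)=\int_{\R^n}|\nabla u|^2\Big(\partial_t\theta+\frac{(n-2)\theta+x\cdot\nabla\theta}{2t}\Big)dx.
\]
Now subtract \eqref{stress} for $X=\theta x/(2t)$, which reads
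\[
\int_{\R^n}\Big(|\nabla u|^2\,\frac{(n-2)\theta+x\cdot\nabla\theta}{2t}+2\langle\partial_tu,\nabla_{\nabla\theta}u\rangle+2\theta|\partial_tu|^2\Big)dx=0.\qedhere
\]
\end{proof}

\subsection{Two choices of weight}

The first weight below is familiar from Gaussian bounds for linear equations \cite{Aro67}. The second is Struwe's \cite{Str}.

\begin{prop}\label{mono}
The map $u$ satisfies \eqref{energy}. Moreover, for $x_0\in\R^n$ and $0<\rho\leq1$,
\begin{equation}\label{morrey}
\rho^{2-n}\int_{B(x_0,\rho)}|\nabla U|^2dx\leq e^{1/4}\int_{\R^n}|\nabla u_0|^2e^{-\frac{|x-x_0|^2}{8}}dx.
\end{equation}
\end{prop}

\begin{proof}
First take $\theta=\exp\big(-\frac{\dist(x,B)^2}{4(T-t)}\big)$. It equals $1$ on $B$ and solves $\partial_t\theta+|\nabla\theta|^2/\theta=0$. By \eqref{Iprime} and Young's inequality,
\begin{equation}\label{young}
I'(t)+\int_{\R^n}\theta|\partial_tu|^2dx\leq\int_{\R^n}|\nabla u|^2\Big(\partial_t\theta+\frac{|\nabla\theta|^2}{\theta}\Big)dx,
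\end{equation}
and the right-hand side vanishes. Integrating over $(0,t)$ and letting $T\downarrow t$ gives \eqref{energy}.

Next take $\theta=(T-t)^{1-\frac n2}\exp\big(-\frac{|x-x_0|^2}{4(T-t)}\big)$, for which
\[
\partial_t\theta+\Delta\theta=-\frac{\theta}{T-t},\qquad\partial_i\partial_j\theta=\frac{\partial_i\theta\,\partial_j\theta}{\theta}-\frac{\theta\,\delta_{ij}}{2(T-t)}.
\]
Add \eqref{stress} with $X=\nabla\theta$ to \eqref{Iprime}. The terms in $|\nabla u|^2$ cancel and we get
\[
I'(t)=-2\int_{\R^n}\theta\,\big|\partial_tu+\nabla_{\nabla\log\theta}u\big|^2dx\leq0.
\]
With $T=1+\rho^2\leq2$, the inequality $I(1)\leq I(0)$ implies \eqref{morrey}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $|\nabla u_0|\leq L/|x|$ and $n\geq3$, we have $u_0\in H^1_{loc}$. Let $U$ and $u$ be given by Theorem \ref{exist}.

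\medskip
\emph{Step 1: the equation and the energy bounds.} By Theorem \ref{classical}(a), $U$ solves \eqref{static} weakly and is smooth off a closed set of dimension at most $n-3$. Step 2 will show that this set is bounded, which gives (ii). By scaling and \eqref{energy}, $u$ is a weak solution of \eqref{flow}. If it is constant in time, then it equals $u_0$, which is therefore weakly harmonic. Together with Theorem \ref{exist}, this proves (i).

By homogeneity, for every $\lambda>0$,
\[
\int_{B(x_0,\lambda)}|\nabla u_0|^2=\lambda^{n-2}\int_{B(x_0/\lambda,1)}|\nabla u_0|^2\leq\lambda^{n-2}\|\nabla u_0\|^2_{L^2_{loc}}.
\]
By Fubini's theorem, the right-hand side of \eqref{energy} is thus
\[
\int_0^\infty e^{-\sigma}\int_{B(x_0,1+2\sqrt{t\sigma})}|\nabla u_0|^2dx\,d\sigma\leq\|\nabla u_0\|^2_{L^2_{loc}}\int_0^\infty e^{-\sigma}(1+2\sqrt{t\sigma})^{n-2}d\sigma.
\]
Define $C(n,t)^2$ to be the last integral. It tends to $1$ as $t\to0$, and (iii) follows.

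\medskip
\emph{Step 2: smoothness at infinity.} Let $|x_0|\geq1$. Splitting $\R^n$ along the sphere $|x|=|x_0|/2$, we find
\[
\int_{\R^n}|\nabla u_0|^2e^{-\frac{|x-x_0|^2}{8}}dx\leq cL^2\Big(|x_0|^{-2}+|x_0|^{n-2}e^{-\frac{|x_0|^2}{32}}\Big)\leq\frac{cL^2}{|x_0|^2}.
\]
Put $\rho=1/|x_0|$ and $v(y)=U(x_0+\rho y)$. By \eqref{morrey}, $\int_{B_1}|\nabla v|^2\leq cL^2\rho^2$. The map $v$ is $w$-minimising on $B_1$ for
\[
w(y)=e^{f(x_0+\rho y)-f(x_0)}=\exp\Big(\frac{\omega\cdot y}{2}+\frac{\rho^2|y|^2}{4}\Big),\qquad\omega=\frac{x_0}{|x_0|}.
\]
As $(\omega,\rho)$ ranges over $\Sp^{n-1}\times[0,1]$, these weights form a compact family depending only on $n$. So Theorem \ref{classical}(b) applies as soon as $|x_0|\geq R_0:=1+cL$, for $c$ large enough. It shows that $U$ is smooth near $x_0$ and that $\rho^2|\nabla U|^2(x_0)\leq cL^2\rho^2$. Hence
\begin{equation}\label{bounded}
|\nabla U|^2\leq cL^2\qquad\text{on }\{|x|\geq R_0\}.
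\end{equation}

\medskip
\emph{Step 3: decay.} Let $|x_0|\geq R_0+1$ and $B=B(x_0,1)$. Since $|x-x_0|^2\leq2\dist(x,B)^2+2$, inequality \eqref{energy} and the first estimate of Step 2 give
\begin{equation}\label{small}
\int_B|\nabla u(t)|^2dx+\int_0^t\!\!\int_B|\partial_su|^2dxds\leq\frac{cL^2}{|x_0|^2},\qquad0<t\leq1.
\end{equation}
On $B\times(1/2,1]$ the map $u$ is smooth, and $|\nabla u|^2\leq cL^2$ by \eqref{bounded}. By \eqref{bochner}, $e^{-cL^2t}|\nabla u|^2$ is a subsolution of the heat equation there, for a suitable $c$. Then \eqref{meanvalue} and \eqref{small} give
\[
|\nabla U|(x_0)\leq\frac{C}{|x_0|}.
\]
Finally, let $|x_0|\geq R:=R_0+2$. By this gradient bound and the one for $u_0$, the oscillation of $U-u_0$ on $B$ is at most $C/|x_0|$. Since $U-u_0=\int_0^1\partial_su\,ds$, the mean of $|U-u_0|$ over $B$ is at most $C/|x_0|$ by \eqref{small}. Therefore $|U(x_0)-u_0(x_0)|\leq C/|x_0|$, and (iv) is proved.
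\end{proof}

\begin{rk}
If $U=u_0$, then by scaling $u_0$ is $e^{\lambda f}$-minimising for every $\lambda>0$. Letting $\lambda\to0$ shows that $u_0$ minimises the Dirichlet energy. Our expander is therefore non-constant in time whenever $u_0$ is not energy minimising, even if $u_0$ is harmonic. For hemispheres, such expanders were found by Li \cite{Li}.
\end{rk}

\section{Dependence of the constants on the initial map}\label{sec-constants}

We justify the corrections to \cite[Theorem 1.1]{DL} made in the introduction. In this section $u$ is \emph{any} weak expander which tends to $u_0$ in $H^1_{loc}$ and whose profile $U$ is smooth outside some ball. All initial maps below take values in a round sphere and are smooth and null-homotopic on $\Sp^{n-1}$, so they satisfy the hypotheses of \cite{DL}.

\subsection{The energy on a single ball}

Let $u_0=e^{ih}\in\Sp^1$, where $h$ is $0$-homogeneous, smooth on $\Sp^{n-1}$ and non-constant, and vanishes on an open cone. Suppose that, for some $t>0$ and $M<\infty$, we had $\|\nabla u(t)\|_{L^2(B)}\leq M\|\nabla u_0\|_{L^2(B)}$ for all unit balls $B$. Then $U$ would be constant on some balls arbitrarily far from the origin. On compact subsets of the connected exterior region where $U$ is smooth, \eqref{static} bounds $|\Delta U|$ by a multiple of $|\nabla U|$. By Aronszajn's theorem \cite{Aro57}, a solution of such an inequality which is constant on an open subset is constant on the whole region. So $u_0$ would be constant, a contradiction.

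\subsection{The constant in the gradient estimate}

Let $0<\delta\leq1/2$. Suppose that $|\nabla h|\leq c/(\delta|x|)$ and that $\nabla h$ vanishes outside the cone over one or two spherical caps of radius $\delta$. Then
\begin{equation}\label{cap}
\|\nabla h\|_{L^2_{loc}}\leq c.
\end{equation}
Indeed, if $|x_0|\geq1/\delta$ then $|\nabla h|\leq c$ on $B(x_0,1)$. Otherwise, polar coordinates give $\int_{B(x_0,1)}|\nabla h|^2\leq c\,\delta^{n-3}(|x_0|+1)^{n-3}\leq c$.

Take for $h$ a $0$-homogeneous bump function of height $1$ on one such cap, and let $u_0=\exp(ih/\|\nabla h\|_{L^2_{loc}})$. Then $\|\nabla u_0\|_{L^2_{loc}}=1$, while $L\geq1/(c\delta)$. A bound $|\nabla U|\leq M/|x|$ near infinity passes to $u_0$ by scaling, and forces $M\geq L$. Hence $M$ cannot depend on $u_0$ through $\|\nabla u_0\|_{L^2_{loc}}$ alone.

\subsection{The radius of the singular set}

Let $n\geq4$, $N=\Sp^{n-1}$ and $p\in N$. Let $u_0=u_0^\delta$ equal $p$ outside the two polar caps of radius $\delta$, with degree $1$ on the upper cap, degree $-1$ on the lower cap, and $L\leq c/\delta$. By \eqref{cap}, $\|\nabla u_0\|_{L^2_{loc}}\leq c$. Consider expanders $u=u^\delta$ such that, as asserted in \cite{DL}, $U-u_0\to0$ at infinity and $\sup_{t\leq1}\|\nabla u(t)\|_{L^2_{loc}}\leq c$. We claim that their profiles cannot all be smooth outside a fixed ball $B_R$.

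Suppose they are. Let $|x_0|=1$ and let $t\leq\min(1/16,1/(8R^2))$, so that $u$ is smooth on $B(x_0,1/2)\times(0,2t]$. Let $\phi$ be a cut-off function on $B(x_0,1/2)$ equal to $1$ on $B(x_0,1/4)$. By smoothness, \eqref{young} holds on $(0,2t]$ for the fixed weight $\theta=\phi^2e^{-|x-x_0|/\sqrt t}$. As $|\nabla\theta|^2/\theta\leq2\theta/t+ce^{-1/(4\sqrt t)}$, Gronwall's lemma gives
\[
\sup_{s\leq2t}\int_{B(x_0,\sqrt t)}|\nabla u(s)|^2+\int_0^{2t}\!\!\int_{B(x_0,\sqrt t)}|\partial_su|^2\leq cD,\qquad D:=\|u_0-p\|^2_{H^1(B(x_0,1/2))}+e^{-\frac1{4\sqrt t}}.
\]
It follows that $\int_{B(x_0,\sqrt t)}|u(t)-p|^2\leq cD$ too.

The $\varepsilon$-regularity theorem for smooth flows \cite{Str,Fel,CLL} states that $|\nabla u(t)|\leq c/\sqrt t$ on $B(x_0,\sqrt t/4)$ if $t^{-n/2}\int_0^{2t}\int_{B(x_0,\sqrt t)}|\nabla u|^2$ is small enough. Combining this with the $L^2$ bound, we get $|u(x_0,t)-p|<1$ whenever $t^{-n/2}D$ is below a fixed small constant.

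For $x_0$ on the equator, $D=e^{-1/(4\sqrt t)}$, so this condition holds for all $t\leq\tau$, with $\tau$ small and independent of $\delta$. Since $\|u_0-p\|^2_{H^1(B_2)}\leq c\,\delta^{n-3}$, it also holds for $t=\tau$ and all $x_0\in\Sp^{n-1}$ once $\delta$ is small. Restricted to the upper hemisphere, $(u(t))_{0\leq t\leq\tau}$ is then a homotopy from a map of degree $1$ to a map into the cap $N\cap B(p,1)$, and it keeps the equator in that cap. This is impossible.

\end{document}
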